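\documentclass[prd,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Loop Quantum Cosmology of the Bianchi I Model at All Orders of Holonomy Corrections: An Exact Criterion for Singularity Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the effective Bianchi I model of loop quantum cosmology the density, expansion and shear are bounded, and this is usually taken to mean that the singularity is resolved. We determine when it is, in the $\bar\mu'$ scheme with holonomy corrections of any finite order, for perfect fluids and scalar fields with nonnegative potential. Each anisotropic solution has a conserved volume $V_*$, given by an expression independent of the order. If the volume exceeds $V_*$ at one instant, all timelike and null geodesics are complete. Apart from the axisymmetric vacuum solutions, the volume and each triad component then bounce exactly once. If the volume is below $V_*$, almost every causal geodesic has finite affine length and ends at a curvature singularity in both directions, although the curvature scalars stay bounded. The only possible exceptions are explicitly listed vacuum solutions and potentials tuned to the maximal density. Singularity resolution therefore fails on an open set of data with no classical limit, even for the conventional holonomy corrections. We also treat corrections of infinite order and find exactly when the shear parameter is conserved across the bounce.
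\end{abstract}

\maketitle

\section{\label{s1}Introduction}

Loop quantum cosmology (LQC) applies the methods of loop quantum gravity to homogeneous spacetimes, and predicts that the big bang gives way to a bounce \cite{AS}. Since shear grows during a collapse, the Bianchi I model is an essential test of this prediction. Its effective dynamics was first studied in two schemes \cite{CV}. We consider the one derived in \cite{AWE}, which does not depend on the fiducial cell. It is called the $\bar\mu'$ scheme in \cite{CV,YZ} and the $\bar\mu$ scheme in much of the later literature.

In this scheme the density, expansion and shear have universal bounds \cite{CS}. Singh \cite{Singh} concluded that the effective spacetime with a perfect fluid is geodesically complete and free of strong singularities, and similar arguments were given for other models \cite{SS}. Such bounds control every finite interval of cosmic time. However, a geodesic can reach infinite cosmic time in finite affine parameter, so they do not decide completeness.

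The conventional holonomy correction is the lowest member of a family labelled by an order $n$ \cite{CL}. Yue and Zhu \cite{YZ} carried this family over to the Bianchi I model. They bounded the density for every $n$, located the bounce in shear dominated and matter dominated approximations, and followed it numerically. They concluded that the singularity is avoided and the bounce is generic at every order.

The closest work on the global dynamics is that of Linsefors and Barrau \cite{LB}, for $n=0$. They derived a modified Friedmann equation and showed that the phase space splits into infinitely many invariant regions. Only one region has a classical limit. In the others the volume is bounded above, and their simulations show it oscillating. They did not study geodesics. The Kasner exponents on the two sides of a bounce were related in \cite{WE}, assuming that both sides become classical, and this assumption was tested numerically in \cite{MST}. An effective Friedmann equation for a different, polymer quantized model was recently given in \cite{Hassan}.

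In this paper we decide the question of completeness at every order and without approximation. Let $c_I$ and $p_I$ be the connection and triad components, $V$ the volume and $\triangle$ the area gap. We prove that an anisotropic solution with matter is causally geodesically complete if and only if
\begin{equation}
V>V_*:=\frac{\sqrt{\triangle}}{\pi}\max_{I,J}|p_Ic_I-p_Jc_J| \label{criterion}
\end{equation}
at one instant. In that case it bounces exactly once. Otherwise it has curvature singularities in both the past and the future. The precise hypotheses are given in Sec.~\ref{s3b}. The trigonometric identities used in \cite{LB} are special to $n=0$. We use instead a convexity property of the constraint, which yields a monotonic quantity for every $n$.

The geometric mechanism of the singularities is known. A scale factor that decays fast enough makes geodesics incomplete \cite{BGV}, and the curvature can diverge along them while its scalars stay finite \cite{NY}. We show that the LQC equations force this decay. The recent incompleteness theorem for Bianchi I metrics \cite{GHS} assumes the null convergence condition, which the effective metrics need not obey.

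Section~\ref{s2} fixes the variables and the matter. Section~\ref{s3} gives the effective equations, the main result and the convexity property. The complete solutions are treated in Sec.~\ref{s4}, the singular ones in Sec.~\ref{s5}, and infinite order in Sec.~\ref{s6}. Section~\ref{s7} concerns the anisotropy, and Sec.~\ref{s8} concludes.

\section{\label{s2}Classical Dynamics}

The metric on $\mathbb{R}\times\mathbb{R}^3$ is
\begin{equation}
ds^2=-dt^2+\sum_{I=1}^3a_I^2(t)\,(dX^I)^2 .
\end{equation}
For a unit fiducial cell, $V=a_1a_2a_3$ and $p_I=V/a_I$. The Poisson brackets are $\{c_I,p_J\}=\kappa\gamma\delta_{IJ}$, where $\kappa=8\pi G$ and $\gamma$ is the Barbero-Immirzi parameter. We write $H_I=\dot a_I/a_I$ and $\theta=\dot V/V$.

Throughout, $(I,J,K)$ is a permutation of $(1,2,3)$, the $e_I$ are the unit vectors of $\mathbb{R}^3$, and $\mathbf{1}=(1,1,1)$. We split a vector as $v=\bar v\mathbf{1}+v^\perp$, where $\bar v$ is the mean of its components. The letter $C$ denotes positive constants that may depend on the solution but not on time.

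The classical constraint is built from the quadratic form
\begin{eqnarray}
Q(y)&=&y_1y_2+y_2y_3+y_3y_1\nonumber\\
&=&\tfrac13\Big(\sum_Iy_I\Big)^2-\tfrac12|y^\perp|^2, \label{Q}
\end{eqnarray}
which has signature $(+,-,-)$. It reads
\begin{equation}
{\cal H}_{cl}=-\frac{Q(p_1c_1,p_2c_2,p_3c_3)}{\kappa\gamma^2V}+V\rho=0. \label{Hcl}
\end{equation}

\subsection{\label{s2a}The matter}

We allow finitely many perfect fluids and scalar fields $\phi=(\phi_1,\phi_2,\dots)$:
\begin{equation}
\rho=\sum_jA_jV^{-(1+w_j)}+\frac{|p_\phi|^2}{2V^2}+U(\phi). \label{matter}
\end{equation}
Here $A_j>0$, $w_j>-1$, and the smooth potential $U\geq0$ includes any cosmological constant. Any of these terms may be absent. With the pressure $P=-\partial(V\rho)/\partial V$, we have
\begin{eqnarray}
&&\dot\rho=-\theta(\rho+P),\qquad 0\leq\rho+P\leq C\rho, \label{cons}\\
&&\frac{d}{dt}(V\dot\phi)=-V\,\nabla U. \label{KG}
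\end{eqnarray}
The holonomy corrections do not change these relations. By Eq.~(\ref{cons}), either $\rho>0$ at all times or $\rho=P=0$ at all times. We call the second case vacuum.

\subsection{\label{s2b}The geodesics}

Along a geodesic with affine parameter $\lambda$, the momenta $k_I=a_I^2dX^I/d\lambda$ are conserved. For a future directed causal geodesic,
\begin{equation}
\omega:=\frac{dt}{d\lambda}=\Big(\epsilon+\sum_I\frac{k_I^2}{a_I^2}\Big)^{1/2}, \label{omega}
\end{equation}
with $\epsilon=1$ in the timelike case and $\epsilon=0$ in the null case. If the metric exists for all $t$, the geodesic is complete exactly when $\int dt/\omega$ diverges at both ends. We call a solution complete if all its timelike and null geodesics are complete.

\section{\label{s3}Effective loop quantum dynamics}

In the $\bar\mu'$ scheme, $\bar\mu'_I=\sqrt{\triangle}\,p_I/V$. Put $x_I=\bar\mu'_Ic_I$. At order $n$ one replaces $c_I$ in Eq.~(\ref{Hcl}) by $f(x_I)/\bar\mu'_I$, where \cite{CL,YZ}
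\begin{equation}
f(x)=\sum_{k=0}^n\frac{\alpha_k}{2k+1}\sin^{2k+1}x,\qquad \alpha_k=\frac{(2k)!}{2^{2k}(k!)^2}.
\end{equation}
The order $n$ is finite except in Sec.~\ref{s6}. Since $2k\alpha_k=(2k-1)\alpha_{k-1}$, the second derivative telescopes:
\begin{equation}
f''(x)=-(2n+1)\alpha_n\sin^{2n+1}x. \label{fpp}
\end{equation}
Hence
\begin{equation}
q:=-\frac{f''}{f}=\frac{(2n+1)\alpha_n}{\sum_{k=0}^n\frac{\alpha_k}{2k+1}(\sin x)^{2k-2n}},
\end{equation}
extended by continuity to $\sin x=0$. These formulas give two facts that we will need. As $|f|$ increases from $0$ to its maximum $\mathfrak{F}_n=f(\pi/2)$, the slope $|f'|$ decreases strictly from $1$ to $0$. Over the same range $q$ is nondecreasing, and it is positive for $f\neq0$.

\subsection{\label{s3a}The equations of motion}

We use units with $\kappa=\gamma\sqrt{\triangle}=1$. The effective constraint is then
\begin{equation}
{\cal H}_{eff}=V(\rho-F)=0,\quad F=Q(y),\quad y_I=f(x_I). \label{constraint}
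\end{equation}
We write
\begin{equation}
F_I:=\frac{\partial F}{\partial x_I}=f'(x_I)Y_I,\qquad Y_I:=y_J+y_K .
\end{equation}
Hamilton's equation for $p_I$ gives
\begin{equation}
\frac{\dot p_I}{p_I}=F_I,\qquad\theta=\frac12\sum_IF_I,\qquad H_I=\theta-F_I. \label{pdot}
\end{equation}
The operator $p_I\partial/\partial p_I-c_I\partial/\partial c_I$ sends $V$ to $V/2$ and $x$ to $-x/2$. Applying it to ${\cal H}_{eff}$ and using $Vx_I=\sqrt{\triangle}\,p_Ic_I$, we get
\begin{equation}
\frac{d}{dt}(Vx_I)=\frac V2\left[x\cdot\nabla F-(\rho+P)\right].
\end{equation}
The right side does not depend on $I$. Therefore
\begin{equation}
\dot x^\perp=-\theta x^\perp,\qquad 2\dot{\bar x}=x^\perp\cdot\nabla F-(\rho+P). \label{eom}
\end{equation}
In particular ${\cal K}:=Vx^\perp$ is conserved \cite{CV,YZ}. So is the volume $V_*$ of Eq.~(\ref{criterion}), and
\begin{equation}
\max_{I,J}|x_I-x_J|=\pi V_*/V. \label{spread}
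\end{equation}

We assume that the solution is anisotropic, by which we mean ${\cal K}\neq0$. This restriction is needed, because the isotropic solutions include the incomplete flat patch of de Sitter space. A solution is called axisymmetric if two of the ${\cal K}_I$ are equal.

\subsection{\label{s3b}The principal and winding sectors}

For $n=0$, the invariant regions described here are those of \cite{LB}.

Since $\rho\geq0$, the vector $y$ lies in the double cone $Q\geq0$. A solution that meets the tip $y=0$ is a vacuum solution with $\nabla F=0$. It therefore stays there and is Minkowski space, and we discard it. Every other solution remains in one half of the cone. The shift $x\to x+\pi\mathbf{1}$ exchanges the halves and preserves Eqs.~(\ref{constraint}), (\ref{pdot}) and (\ref{eom}). We may thus take the forward half, $\sum_Iy_I\geq|y|$. There
\begin{equation}
Y_I\geq0,\qquad Y_I=0\ \Longleftrightarrow\ y_J=y_K=0. \label{Ypos}
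\end{equation}

Write
\begin{equation}
x=\frac\pi2\mathbf{1}+2\pi m+u,\qquad m\in\mathbb{Z}^3,\quad u\in[-\pi,\pi]^3,
\end{equation}
and put $\beta=\bar u$. Then $y_I=g(u_I)$, where $g(u)=f(\pi/2+u)$. The function $g$ is even, has $g'<0$ on $(0,\pi)$, and satisfies $g(\pi-u)=-g(u)$.

Let $\Omega$ be the set of $u$ for which $y$ is in the closed forward cone. By Eq.~(\ref{Ypos}), on $\Omega$
\begin{equation}
|u_I|+|u_J|\leq\pi, \label{rhombic}
\end{equation}
with equality only if $|u_I|=|u_J|=\pi/2$. Thus $|\beta|\leq\pi/2$, and $\Omega$ is a compact subset of $(-\pi,\pi)^3$. It follows that $m$ is constant along a solution.

The set $\Omega$ contains the cube $[-\pi/2,\pi/2]^3$. By vertices and edges we always mean those of this cube. At a vertex $y=0$, and on an edge two components of $y$ vanish. We denote by $\Omega^+$ the open subset of $\Omega$ where $F>0$.

Define the winding number $M=\max_{I,J}|m_I-m_J|$. Equations (\ref{spread}) and (\ref{rhombic}) give
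\begin{equation}
2M-1\leq\frac{V_*}{V}\leq2M+1, \label{Vbounds}
\end{equation}
with strict inequalities if $\rho>0$. We call $M=0$ the principal sector and $M\geq1$ the winding sectors. For $\rho>0$, the principal sector is exactly the one defined by Eq.~(\ref{criterion}).

In every sector $x$, $F_I$ and $\dot\phi$ are bounded, so solutions exist for all $t\in\mathbb{R}$. By Eqs.~(\ref{cons}) and (\ref{eom}), $\dot H_I$ is bounded too. Hence so is every scalar polynomial in the Riemann tensor.

For the winding sectors we need one condition that excludes a fine tuning. Let $\rho_{max}=3\mathfrak{F}_n^2$.

\emph{Condition (U).} Either a fluid is present, or for some $\varepsilon>0$ the set $\{\phi:|U(\phi)-\rho_{max}|\leq\varepsilon\}$ is compact (possibly empty) and contains no critical point of $U$.

It holds for a free massless or massive field, and for every potential with $\sup U<\rho_{max}$. For a cosmological constant alone it says $U\neq\rho_{max}$. Some such condition is necessary: a field at rest at a critical point with $U=\rho_{max}$ gives a static flat solution with $u=0$ in every sector.

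Our main result is the following. It holds for every finite $n\geq0$ and for the matter (\ref{matter}).

\emph{(A) Every anisotropic solution in the principal sector is complete. Unless it is an axisymmetric vacuum solution, $V\to\infty$ as $t\to\pm\infty$, and $V$ has exactly one stationary point. The volume there satisfies $V_b\geq V_*$, with equality precisely in vacuum. Each $p_I$ then also bounces exactly once.}

\emph{(B) In a winding sector, suppose that $\rho>0$ and (U) holds, or that the solution is a vacuum solution with ${\cal K}$ parallel to none of the seven vectors}
\begin{equation}
m^\perp,\qquad(2m\pm e_I)^\perp. \label{resonant}
\end{equation}
\emph{Then every causal geodesic with $k_1k_2k_3\neq0$ has finite total affine length. Along every incomplete causal geodesic the tangential Ricci curvature is unbounded, and the spacetime has no $C^2$ extension. The remaining vacuum solutions are complete.}

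Changing $m$ at fixed $u$ leaves the instantaneous values of $a_I$, $H_I$ and $\rho$ unchanged. This explains why bounds on these quantities cannot distinguish (A) from (B).

\subsection{\label{s3c}Convexity and a monotonic quantity}

We establish four properties of $F$ on $\Omega$.

\emph{(a) If $u\in\Omega$, $u\neq0$ and $0\leq\tau<1$, then $\tau u\in\Omega^+$ and $F(\tau u)>F(u)$. Also $u_IF_I\leq0$, and $u\cdot\nabla F<0$ except at $u=0$ and at the vertices.}

Indeed, $y(\tau u)=y(u)+d$, where $d_I\geq0$ and $d_I>0$ whenever $u_I\neq0$. We have
\[
Q(y+d)=Q(y)+\sum_IY_Id_I+Q(d).
\]
If at least two components of $d$ are nonzero, then $Q(d)>0$. If only $d_I$ is nonzero, then $Y_I=2\mathfrak{F}_n>0$. This proves the first claim.

Next, $u_IF_I=u_Ig'(u_I)Y_I\leq0$, with equality only if $u_I=0$ or $Y_I=0$. Suppose all three terms vanish and $u\neq0$. Then some $Y_I=0$, so $y_J=y_K=0$ and $u_J\neq0$. Hence $y_I=Y_J=0$, and $u$ is a vertex.

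It follows that $\Omega^+$ is connected and has closure $\Omega$. Also $F\leq\rho_{max}$, with equality only at $u=0$.

\emph{(b) Let $u\in\Omega$ not be a vertex, and let $v\neq0$ satisfy $v\cdot\nabla F=0$. Then the second derivative $\partial_v^2F$ is negative, unless $u$ lies on an edge and $v$ is parallel to that edge.}

Put $z_I=g'(u_I)v_I$ and $q_I=q(x_I)$. Then
\begin{equation}
-\partial_v^2F=S-2Q(z),\qquad S=\sum_Iq_Iy_IY_Iv_I^2. \label{hess}
\end{equation}
The hypothesis reads $\sum_IY_Iz_I=0$. So $z$ is orthogonal to the causal vector $y$ for the Lorentzian form $Q$, and $Q(z)\leq0$. There are three cases.

(i) All $y_I\geq0$ and $u$ is not on an edge. Then $S\geq0$ and $Q(y)>0$, so $Q(z)<0$ unless $z=0$. If $z=0$, any index with $v_I\neq0$ has $u_I=0$, and its term makes $S>0$.

(ii) The point $u$ is on an edge, say $y=(y_1,0,0)$ with $y_1>0$. Then $S=0$ and $z_2+z_3=0$, so $-2Q(z)=v_2^2+v_3^2$. This vanishes only for $v$ parallel to the edge.

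(iii) One component is negative, say $y_1<0$. By Eq.~(\ref{Ypos}), $y_2,y_3>|y_1|$, so $g'(u_1)\neq0$. Put $b=q_1/g'(u_1)^2>0$. The monotonicity of $q$ and $|f'|$ gives $q_Iv_I^2\geq bz_I^2$ for $I=2,3$, strictly if $v_I\neq0$. At least one of $v_2,v_3$ is nonzero, since otherwise the hypothesis forces $v=0$. With $r_I=y_I/Y_I$ we obtain
\[
S>b\sum_Ir_I(Y_Iz_I)^2\geq b\Big(r_1+\frac{r_2r_3}{r_2+r_3}\Big)(Y_1z_1)^2 .
\]
The last step is the Cauchy-Schwarz inequality applied to $Y_1z_1=-Y_2z_2-Y_3z_3$. The bracket equals $Q(r)/(r_2+r_3)$, and
\[
Y_1Y_2Y_3\,Q(r)=Q(y)\sum_Iy_I-3y_1y_2y_3>0 .
\]
Hence $S>0$, which completes the proof of (b).

\emph{(c) The sets $\Omega^+$ and $\Omega$ are convex, and on any segment in $\Omega$ the minimum of $F$ is attained at an endpoint.}

On a segment contained in $\Omega^+$, property (b) excludes an interior minimum. Consider the pairs of points of $\Omega^+$ whose connecting segment lies in $\Omega^+$. They form a nonempty open subset of $\Omega^+\times\Omega^+$. This subset is also closed, because on a limiting segment $F$ is at least the smaller of its two positive endpoint values. By connectedness it contains all pairs. Taking closures gives the claim for $\Omega$.

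\emph{(d) The function $D:=-u^\perp\cdot\nabla F$ is nonnegative on $\Omega$. It vanishes only where $u^\perp=0$ and at the vertices.}

The point $\beta\mathbf{1}$ is the mean of the three cyclic permutations of $u$, and $F$ has the same value at all three. By (c),
\[
F(u-\tau u^\perp)\geq F(u)\qquad(0\leq\tau\leq1).
\]
Differentiating at $\tau=0$ gives $D\geq0$. Suppose that $D=0$ at a point that has $u^\perp\neq0$ and is not a vertex. The vector $u^\perp$ is not parallel to an edge, since its components sum to zero. Property (b) then contradicts the displayed inequality for small $\tau$.

Now define
\begin{equation}
{\cal L}=2\pi\sum_Im_I^\perp\ln p_I-2\beta .
\end{equation}
Since $x^\perp=2\pi m^\perp+u^\perp$, Eqs.~(\ref{pdot}) and (\ref{eom}) give
\begin{equation}
\dot{\cal L}=D+\rho+P\geq0. \label{Lyap}
\end{equation}
In the principal sector ${\cal L}$ is bounded, and this will force a single bounce. In a winding sector its growth must be carried by the scale factors.

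\section{\label{s4}Effective dynamics in the principal sector}

Here we prove (A). We have $u^\perp={\cal K}/V\neq0$, and $u$ is never a vertex. Hence $D>0$, and Eq.~(\ref{Lyap}) gives
\begin{equation}
\dot\beta<0,\qquad\int_{-\infty}^{\infty}(D+\rho+P)\,dt\leq2\pi. \label{budget}
\end{equation}
The equations are invariant under $(t,u,p_\phi)\to(-t,-u,-p_\phi)$, so statements about the future have counterparts in the past.

\subsection{\label{s4a}The bounce of the volume}

By Eq.~(\ref{eom}), $\dot u=\dot\beta\mathbf{1}-\theta u^\perp$. At a zero of $\theta$ we have $\mathbf{1}\cdot\nabla F=0$, so (b) gives
\begin{equation}
\dot\theta=\tfrac12\dot\beta\,\partial_{\mathbf{1}}^2F>0 .
\end{equation}
Thus $\theta$ has at most one zero, and that zero is a minimum of $V$.

Both $\beta$ and $1/V$ are therefore bounded and eventually monotonic. So $u$ has a limit as $t\to\infty$, and $D$ vanishes there by Eq.~(\ref{budget}). By (d), either $V\to\infty$, or the limit is a vertex with $u^\perp\neq0$.

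At such a vertex $u^\perp$ is a permutation of $\pm\frac\pi3(2,-1,-1)$, so the solution is axisymmetric and $V\to V_*$. Near the vertex, $u_I^\perp$ has the sign of $u_I$ and $|u_I^\perp|\geq1$. By (a), $D\geq\sum_I|F_I|$ there, so the $F_I$ and $\theta$ are integrable. The scale factors then tend to positive constants. If $\rho$ were positive, Eq.~(\ref{cons}) would keep $\ln\rho$ bounded, whereas $\rho\to0$ at a vertex. So this alternative occurs only for axisymmetric vacuum solutions.

For all other solutions $V\to\infty$ at both ends, and there is exactly one bounce.

If $\rho>0$, Eq.~(\ref{Vbounds}) gives $V_b>V_*$. Suppose that a vacuum solution bounced at $V_b>V_*$. Then all $|u_I-u_J|<\pi$, so the line $u+\tau\mathbf{1}$ meets the interior of the cube. By convexity, $F\geq0$ on the segment joining $u$ to that point. But $F=\partial_{\mathbf{1}}F=0$ and $\partial^2_{\mathbf{1}}F<0$ at $u$, a contradiction. Hence in vacuum $V_b=V_*$ at every order.

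For an axisymmetric solution, $V=V_*$ forces $u$ to be a vertex, by Eq.~(\ref{rhombic}). The axisymmetric vacuum solutions therefore never bounce. They interpolate monotonically between $V=V_*$ and $V=\infty$.

\subsection{\label{s4b}Geodesic completeness}

At an end where the scale factors tend to positive constants, $\omega$ is bounded and geodesics are complete. It remains to treat an end with $V\to\infty$, say $t\to+\infty$.

There $u\to\beta_+\mathbf{1}$, and $\theta$ is eventually positive, with limit $3g(\beta_+)g'(\beta_+)$. Since $\beta$ decreases, $\beta_+<\pi/2$, and the sign of this limit gives $\beta_+\leq0$. During the expansion $\rho$ is nonincreasing and smaller than $\rho_{max}$, so $\beta_+\neq0$. Together with the time reversed statement, this gives
\begin{equation}
-\frac\pi2\leq\beta_+<0,\qquad0<\beta_-\leq\frac\pi2 \label{limits}
\end{equation}
at the ends where $V\to\infty$.

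The smooth function $H_I-H_J=F_J-F_I$ vanishes when $u_I=u_J$. It is thus $u_I-u_J$ times a smooth factor, which on the diagonal equals $\partial_I(F_J-F_I)=g'^2-2gg''$. Therefore
\begin{equation}
VH^\perp\to\chi_\pm{\cal K},\qquad\chi_\pm=(g'^2-2gg'')(\beta_\pm). \label{chi}
\end{equation}
We distinguish two cases.

(i) $\beta_+>-\pi/2$. All $H_I$ tend to $g(\beta_+)g'(\beta_+)>0$, so $\omega$ is bounded in the future.

(ii) $\beta_+=-\pi/2$. Now $g'(u_I)\to1$ and $\chi_+=1$. The mean value theorem gives $Vy^\perp\to{\cal K}$. Since all $Y_I\geq0$,
\begin{equation}
\theta=\tfrac12\sum_Ig'(u_I)Y_I=[1+o(1)]\sum_Iy_I. \label{thetaasym}
\end{equation}
By Eq.~(\ref{Q}), $\sum_Iy_I\geq\sqrt{3/2}\,|y^\perp|$. Thus $\liminf\dot V\geq\sqrt{3/2}\,|{\cal K}|$, and $V\geq|{\cal K}|t$ for large $t$. The components of ${\cal K}$ sum to zero, so $|{\cal K}_I|\leq\sqrt{2/3}\,|{\cal K}|$. For large $t$, Eq.~(\ref{chi}) then gives
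\begin{equation}
H_I\geq H_I^\perp\geq-\frac{|{\cal K}|}{V}\geq-\frac1t .
\end{equation}
Hence $a_I\geq1/(Ct)$ and $\omega\leq Ct$.

In both cases $\int^\infty dt/\omega$ diverges. All solutions in the principal sector are therefore complete.

\subsection{\label{s4c}The directional bounces}

Consider a bouncing solution. At a time when $u_I=0$, Eq.~(\ref{eom}) and (a) give
\begin{equation}
\dot u_I=\dot\beta+\theta\beta=\tfrac12\left[u\cdot\nabla F-(\rho+P)\right]<0 .
\end{equation}
By Eq.~(\ref{limits}), $u_I$ therefore changes sign exactly once. Since $\dot p_I/p_I=g'(u_I)Y_I$, the triad $p_I$ is nonincreasing before that time and nondecreasing after it, strictly so if $\rho>0$. This completes the proof of (A).

The three bounces occur in order of increasing ${\cal K}_I$. For $\rho>0$ we have $\theta<0$ at the first and $\theta>0$ at the last, so the volume bounces strictly between them. In particular, the possibility considered in \cite{YZ} that some $p_I$ never reaches its bounce does not occur.

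\section{\label{s5}Effective dynamics in the winding sectors}

We turn to (B). By Eq.~(\ref{Vbounds}), $\sum_I\ln a_I=\ln V$ is bounded. Since $p_I=V/a_I$, for any constant $m_0$ we have
\begin{equation}
{\cal L}=-2\pi\sum_I(m_I-m_0)\ln a_I+O(1). \label{La}
\end{equation}
Choose $m_0=\min_Im_I$ for $t>0$ and $m_0=\max_Im_I$ for $t<0$. The weights $m_I-m_0$ then have one sign, and their absolute values sum to a number between $M$ and $2M$. As ${\cal L}$ is nondecreasing,
\begin{equation}
\min_Ia_I(t)\leq C\exp\left[-\frac{|{\cal L}(t)-{\cal L}(0)|}{4\pi M}\right]. \label{decay}
\end{equation}
A geodesic with $k_1k_2k_3\neq0$ has $1/\omega\leq C\min_Ia_I$. Its total affine length is therefore finite whenever the right side of Eq.~(\ref{decay}) is integrable.

\subsection{\label{s5a}For a massless scalar field}

For a massless field with $p_\phi\neq0$, Eqs.~(\ref{Lyap}) and (\ref{Vbounds}) give
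\begin{equation}
\dot{\cal L}\geq\frac{p_\phi^2}{V^2}\geq\frac{(2M-1)^2p_\phi^2}{V_*^2}.
\end{equation}
So $\min_Ia_I$ decays exponentially in both time directions, with a lower bound on the rate that is independent of $n$. The same argument applies whenever a fluid is present.

The conventional theory, $n=0$, has an elementary example. For $0<\psi<\pi/2$ set
\begin{eqnarray}
x&=&(\psi,\psi,-\pi-\zeta),\nonumber\\
\zeta&=&\psi-\arcsin(\sin\psi\cos\psi).
\end{eqnarray}
Then $M=1$ and $\theta=\sin\psi\cos\psi-\sin(\psi-\zeta)=0$. With $h=\sin\psi\cos\zeta>0$,
\[
\nabla F=(h,h,-2h),\qquad F=\sin\psi\,(\sin\psi+2\sin\zeta).
\]
Fix $p_\phi$ by the constraint, so that $\rho+P=2F$. By Eq.~(\ref{eom}), $x$ is constant if
\begin{equation}
(\pi+\psi+\zeta)\cos\zeta=\sin\psi+2\sin\zeta. \label{root}
\end{equation}
The left side minus the right side tends to $\pi$ as $\psi\to0$ and to $-3$ as $\psi\to\pi/2$, so a root exists. It yields the exact solution
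\begin{equation}
a_1=a_2=e^{-ht},\qquad a_3=e^{2ht}. \label{example}
\end{equation}
Its volume, density, shear and curvature scalars are constant. Nevertheless, a light ray along $X^1$ reaches $t=\infty$ at a finite parameter $\lambda_*$. If $T^a$ is its tangent, then
\begin{equation}
R_{ab}T^aT^b=-6h^2\omega^2=-\frac{6}{(\lambda_*-\lambda)^2}.
\end{equation}
For a fluid with any $w>-1$, the right side of Eq.~(\ref{root}) is multiplied by $(1+w)/2$, and a root still exists. The completeness statement of \cite{Singh} thus requires a restriction to the principal sector.

\subsection{\label{s5b}For general matter}

In general $\rho+P$ has no positive lower bound, and the solution may linger near a vertex, where $D$ vanishes too. We show that under the hypotheses of (B)
\begin{equation}
|{\cal L}(t)-{\cal L}(0)|\geq\frac{\sqrt{|t|}}{C}-C, \label{sqrt}
\end{equation}
which makes the right side of Eq.~(\ref{decay}) integrable.

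The motion takes place in the plane $\Pi$ on which $x^\perp$ is a multiple of ${\cal K}$. This plane contains a vertex exactly when ${\cal K}$ is parallel to one of the vectors (\ref{resonant}). In the coordinates $\beta$ and $s=1/V$ on $\Pi$, Eq.~(\ref{eom}) reads
\begin{equation}
\dot\beta=\frac s2\,\partial_sF-\frac{\rho+P}{2},\qquad\dot s=-\frac s2\,\partial_\beta F. \label{planar}
\end{equation}
On $\Pi\cap\Omega$, the coordinate $s$ is bounded away from zero.

(i) \emph{Motion near a vertex.} Suppose that $\Pi$ contains a vertex and meets $\Omega^+$. The latter is automatic if $\rho>0$. Near the vertex, $y$ is a smooth coordinate in which $\Omega$ is the forward cone of $Q$. By convexity, a vector pointing from the vertex to a point of $\Omega^+$ is timelike. Hence the restriction of $F$ to $\Pi$ has a nondegenerate saddle at the vertex.

By the Morse lemma there are local coordinates on $\Pi$ in which $F=\xi\eta$ and $\Omega$ is the quadrant $\xi,\eta\geq0$. Without the matter term, Eq.~(\ref{planar}) is the Hamiltonian flow of $F$ for a smooth area form. It is therefore a nonvanishing multiple of $\xi\partial_\xi-\eta\partial_\eta$. The matter term is $O(\rho)=O(\xi\eta)$. After exchanging $\xi$ and $\eta$ if necessary, we obtain a small box $0\leq\xi,\eta\leq\varepsilon_0$ in which
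\begin{equation}
\dot\xi\geq\nu\xi,\qquad\dot\eta\leq-\nu\eta,
\end{equation}
with a constant $\nu>0$. We choose disjoint boxes around all vertices in $\Pi$.

During any stay in a box, $\int(\xi+\eta)dt\leq2\varepsilon_0/\nu$. Since $\nabla F$ vanishes at the vertex,
\begin{equation}
\int\sum_I|F_I|\,dt\leq C. \label{stay}
\end{equation}
If $\rho>0$, Eq.~(\ref{cons}) shows that $\ln\rho$ changes by at most $C$ during the stay. At its initial time $t_1$ we have $\xi\geq\rho(t_1)/\varepsilon_0$, so its duration is at most
\begin{equation}
\nu^{-1}\ln\left[\varepsilon_0^2/\rho(t_1)\right]. \label{duration}
\end{equation}

(ii) \emph{Motion away from the vertices.} Call a time interval $[j,j+1]$, $j\in\mathbb{Z}$, quiet if $u$ stays in a box throughout, and active otherwise. If $\Pi$ contains no vertex, all intervals are active. We claim that ${\cal L}$ increases by at least a fixed $\delta>0$ on each active interval.

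If not, there is a sequence of active intervals on which $\int(D+\rho+P)dt\to0$. Translate them to $[0,1]$. Since $\dot u$ is bounded, a subsequence converges uniformly to a curve $\tilde u$. This curve has $D(\tilde u)=0$ and solves Eq.~(\ref{eom}) without the matter term.

The vertices are equilibria of that system. If $\tilde u$ met one, it would be constant, and the intervals would eventually be quiet. So (d) gives $\tilde u^\perp=0$. Then $x^\perp=2\pi m^\perp$ is a nonzero constant, which forces $\theta=3gg'=0$ along $\tilde u$. As $\tilde u$ is not a vertex, $\tilde u=0$. Thus $\rho\to\rho_{max}$ uniformly on our intervals.

This is impossible in vacuum. If a fluid is present, $\rho+P$ has a positive lower bound, which is again a contradiction. In the remaining case $\int|\dot\phi|^2dt\to0$. Then the variation of $\phi$ over each interval tends to zero, and $U\to\rho_{max}$ at suitable times in the intervals. By (U), a subsequence of $\phi$ converges uniformly to a constant $\phi_*$ with $U(\phi_*)=\rho_{max}$. Hence $|\dot\phi|^2=2(\rho-U)\to0$ uniformly. Integrating Eq.~(\ref{KG}) over the intervals gives $\nabla U(\phi_*)=0$, contrary to (U). The claim follows.

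(iii) \emph{Growth of ${\cal L}$.} If $\Pi$ contains no vertex, (ii) shows that ${\cal L}$ grows at least linearly. Otherwise the hypotheses of (B) give $\rho>0$.

Let $N$ of the unit intervals between $0$ and an integer time $t$ be active. The quiet ones form at most $N+1$ runs, each inside a single box. On each run and on each active interval, $\ln\rho$ changes by at most $C$. So $|\ln\rho|\leq C(N+1)$ between $0$ and $t$. By Eq.~(\ref{duration}), each run then lasts at most $C(N+1)$. Hence $|t|\leq C(N+1)^2$. Since $|{\cal L}(t)-{\cal L}(0)|\geq N\delta$ and ${\cal L}$ is monotonic, Eq.~(\ref{sqrt}) follows.

(iv) \emph{The exceptional vacuum solutions.} Let $\rho=0$ and let $\Pi$ contain a vertex.

If $\Pi$ meets $\Omega^+$, the solution moves on the boundary curve of the convex region $\Pi\cap\Omega$. At a point of this curve that is not a vertex, $\nabla F\neq0$ by (a). Moreover, $\Pi$ is not tangent to $\Omega$ there, since it meets the interior. So the flow (\ref{planar}) has no zeros on the curve except vertices, and the solution tends to a vertex at both ends. By Eq.~(\ref{stay}), the scale factors have positive limits.

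If $\Pi$ does not meet $\Omega^+$, then $F=0$ on the segment from $u(t)$ to the vertex. By (b) this segment lies along an edge, say in the direction $e_3$. Then ${\cal K}_1={\cal K}_2$, $F_1=F_2$ and $F_3=0$. So $a_1$ and $a_2$ are constant, and $a_3\propto V$.

In both cases the scale factors are bounded below, and the solution is complete.

\subsection{\label{s5c}The strength of the singularity}

Take any causal geodesic in a winding sector that ends at a finite parameter $\lambda_*$, say in the future. Then $1/\omega$ is integrable in $t$. Its logarithmic derivative is bounded by $\max_I|H_I|$, so $\omega\to\infty$.

The geodesics with the same $k_I$ form a congruence. Its tangent $T_a=(-\omega,k_1,k_2,k_3)$ is a gradient, so there is no twist. Its expansion is
\begin{equation}
\nabla_aT^a=\frac1V\frac{d(V\omega)}{dt}=\frac{d}{d\lambda}\ln(V\omega).
\end{equation}
The volume element of the congruence, or its area element in the null case, is thus proportional to $V\omega$ and diverges.

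Put $W=(V\omega)^{1/3}$ in the timelike case and $W=(V\omega)^{1/2}$ in the null case. The Raychaudhuri equation gives $d^2W/d\lambda^2\leq{\cal R}W$, where ${\cal R}=|R_{ab}T^aT^b|$. Integrating twice,
\[
W(\lambda)\leq C+\int_0^\lambda(\lambda_*-\lambda')\,{\cal R}W\,d\lambda' .
\]
Since $W$ is unbounded, Gronwall's inequality forces
\begin{equation}
\int_0^{\lambda_*}\!(\lambda_*-\lambda){\cal R}\,d\lambda=\int_0^{\lambda_*}\!d\lambda\int_0^\lambda\!d\lambda'\,{\cal R}=\infty. \label{Tipler}
\end{equation}
In particular ${\cal R}$ is unbounded, and $\int_0^{\lambda_*}{\cal R}\,d\lambda$ diverges as well. These two integrals are the ones used in the Tipler and Kr\'olak tests of strength \cite{TCK}. Along timelike geodesics, the divergence of the volume element means that some Jacobi field is unbounded. The singularity is therefore deformationally strong in the sense of Ori \cite{Ori}. We do not claim that it crushes volumes to zero.

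Inextendibility follows by a standard argument. Suppose that a $C^2$ extension exists. Take a boundary point $B$ of the original spacetime, and a point $B'$ to its timelike future in a convex neighborhood. If $B'$ is in the original spacetime, the timelike geodesic from $B'$ to $B$ leaves it. If not, a timelike geodesic from an original point near $B$ to $B'$ does so. In either case we get an incomplete timelike geodesic on which ${\cal R}$ is bounded, contradicting Eq.~(\ref{Tipler}). This completes the proof of (B).

\section{\label{s6}Holonomy corrections of infinite order}

For $n=\infty$ we have $g(u)=\pi/2-|u|$, and the equations are discontinuous. By a solution we mean a locally Lipschitz curve on $\mathbb{R}$ that obeys the constraint and, almost everywhere, the equations of motion, with $g'(0)$ allowed any value in $[-1,1]$. We assume that the matter contains a fluid or a massless field with $p_\phi\neq0$, which covers the cases studied in \cite{YZ}. Then $\rho>0$, and $\rho+P$ has a positive lower bound whenever $V$ is bounded.

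The derivation of Eq.~(\ref{Vbounds}) is unchanged. On the forward cone $\sqrt Q$ is concave, by the reverse triangle inequality, and it is nondecreasing in each argument. Since $g$ is now concave, $\Omega^+$ is convex and $\sqrt F$ is concave on it, with supergradient $\nabla F/(2\sqrt F)$. Symmetry gives $F(\beta\mathbf{1})\geq F(u)$, and hence $D\geq0$. Thus $\dot{\cal L}\geq\rho+P$ almost everywhere. In the winding sectors, incompleteness follows from Eq.~(\ref{decay}).

In the principal sector $\beta$ decreases strictly. Suppose that $V$ increases and later decreases. Since $V$ is locally Lipschitz, almost every level is attained only at times where the equations hold and $\dot V\neq0$. We can then find $t_1<t_2$ with $V(t_1)=V(t_2)$ and $\theta(t_1)>0>\theta(t_2)$. The two points have the same $u^\perp$, and $\beta(t_1)>\beta(t_2)$. But $\theta/\sqrt F$ is the slope of $\sqrt F$ along $\mathbf{1}$, which cannot increase with $\beta$. So there is no recollapse.

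Nor can $V$ be constant on an interval. Then $F=\rho$ would be constant while $\beta$ varies, whereas $F$ is piecewise quadratic in $\beta$ with second derivative $6$ or $-2$. Finally, Eq.~(\ref{budget}) prevents $V$ from staying bounded at either end. There is therefore exactly one bounce.

As before $\beta_\pm\neq0$, so $g$ is smooth near both limits and Sec.~\ref{s4b} applies. The criterion (\ref{criterion}) and the unique bounce of the volume thus hold also for $n=\infty$.

\section{\label{s7}Anisotropy}

The shear parameter is
\begin{equation}
\Sigma^2=\frac{V^2}{18}\sum_{I<J}(H_I-H_J)^2=\frac16|VH^\perp|^2 .
\end{equation}
It is known to take the same value before and after the bounce if both sides are classical \cite{CV,YZ}. For every bouncing solution in the principal sector, Eq.~(\ref{chi}) shows that its limits exist and equal
\begin{equation}
\Sigma_\pm=\frac{\chi_\pm|{\cal K}|}{\sqrt6}.
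\end{equation}
Here $\chi_\pm$ is the value of $f'^2-2ff''$ at the point of $[0,\pi/2)$ where $3f^2$ equals the limiting density $\rho_\pm$. By Eq.~(\ref{fpp}), the derivative of this expression is $-2ff'''$, which is positive on $(0,\pi/2)$. Hence at every finite order
\begin{equation}
\Sigma_+=\Sigma_-\quad\Longleftrightarrow\quad\rho_+=\rho_- .
\end{equation}
For $n=0$ one finds $\chi_\pm=1+\rho_\pm/\rho_{max}$. The shear parameter is thus conserved for any mixture of fluids and a cosmological constant. It changes if a scalar field connects vacua of different energy.

For a massless field, or for a bouncing vacuum solution, $\rho_\pm=0$. Equations (\ref{Q}) and (\ref{thetaasym}) then give
\begin{equation}
V\theta\to\pm\sqrt{\tfrac32\left(|{\cal K}|^2+p_\phi^2\right)},\qquad VH^\perp\to{\cal K}.
\end{equation}
So the Kasner exponents $\kappa_I^\pm=\lim H_I/\theta$ obey $\kappa_I^+=2/3-\kappa_I^-$. This rule is due to Wilson-Ewing \cite{WE}. Our analysis proves its premise, the existence of the two classical epochs, at every order. It also identifies the axisymmetric vacuum solutions as the only exceptions in the principal sector.

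In a winding sector the anisotropy accumulates without limit. Under the hypotheses of (B), Eqs.~(\ref{decay}) and (\ref{sqrt}) show that the ratio of the largest to the smallest scale factor diverges in both time directions, while the volume varies by at most a factor of three.

\section{\label{s8}Summary and conclusions}

We have determined when the effective Bianchi I model in the $\bar\mu'$ scheme is free of singularities. For anisotropic solutions with matter obeying (U), the answer at every finite order of holonomy corrections is the single inequality $V>V_*$.

When it holds, the universe bounces exactly once and all causal geodesics are complete. This covers all anisotropic initial data in the classical regime $|\bar\mu'_Ic_I|\ll1$. For these data it strengthens the conclusion of \cite{YZ} from a bounded density and an approximate bounce to an exact global statement.

When $V<V_*$, the volume, density and curvature scalars remain bounded, but almost every freely falling observer meets a curvature singularity in finite proper time. Such data form an open subset of the constraint surface. For $n=0$ they lie in the regions where the oscillating solutions of \cite{LB} were found. Raising the order of the corrections does not remove them.

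These results concern the effective equations with isotropic pressure. They do not say whether states of the quantum theory follow trajectories in the winding sectors. They do show that effective singularity resolution requires a restriction to the principal sector, which matters when initial data are set in the Planck regime. With spatial curvature or anisotropic stress, ${\cal K}$ is no longer conserved. Whether a classical universe can then be driven into a winding sector remains open.

\end{document}
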